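\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\begin{center}
\textbf{Automatic smoothness without compactness:\\ J\'arai's problem for two inner functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} J\'arai's regularity problem, a form of the second part of Hilbert's fifth problem, asks whether the Baire/measurable solutions of
$f(x)=h(x,y,f(g_1(x,y)),\dots,f(g_n(x,y)))$ are smooth when $h$ and the $g_i$ are smooth and a rank condition holds. We prove that they are for $n\le 2$, in all dimensions, with no compactness condition on the equation and no a priori modulus of continuity. The same holds for every $n$ if the inner functions are functionally independent. The case of three or more dependent inner functions is not settled here.

\bigskip

\noindent\textbf{Keywords.} Functional equation, automatic smoothness, Hilbert's fifth problem, addition theorem, Baire property, Morse--Sard theorem.

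\bigskip

\noindent\textbf{Classification}: 39B05, 39B22, 26B35, 26E10.

\bigskip

\textbf{1. Introduction.}

In the second part of his fifth problem, Hilbert asked how far differentiability assumptions can be dispensed with in solving functional equations; see [Acz]. The standard reference is J\'arai's monograph [Jar4]. Its setting is as follows. The sets $X\subseteq\R^r$, $D\subseteq X\times\R^s$ and $V\subseteq\R^t$ are open. The \textit{inner functions} $g_i:D\to X$ and the \textit{outer function} $h:D\times V^n\to\R^t$ are given and \textit{smooth}, which always means $C^\infty$. The unknown $f:X\to V$ satisfies
\begin{equation}
f(x)=h\bigl(x,y,f(g_1(x,y)),\dots,f(g_n(x,y))\bigr)\qquad((x,y)\in D). \tag{$FE$}
\end{equation}
Iterative equations are excluded by the \textit{rank condition}: for each $x\in X$ there is $y$ with $(x,y)\in D$ and
\begin{equation}
\operatorname{rank}\,\partial_yg_i(x,y)=r\qquad(i=1,\dots,n). \tag{$RC$}
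\end{equation}
Call $f$ \textit{Baire} if it has the Baire property. The $C^\infty$ form of J\'arai's problem ([Jar1], [Jar4, \S\,1]) is: \textit{under $(RC)$, is every Baire/measurable solution of $(FE)$ smooth?}

The first step is due to J\'arai. We recall its short proof, which is of Steinhaus--Piccard type.

\bigskip

\noindent\textbf{Theorem J} ([Jar1], [Jar4]). \textit{Under $(RC)$, Baire/measurable solutions of $(FE)$ are continuous.}

\bigskip

\noindent\textbf{Proof.} Let $x_m\to x_0$. Take a small ball $Y$ on whose closure $(RC)$ holds for all $x$ near $x_0$; we may assume this includes every $x_m$. It suffices to find $y\in Y$ and a subsequence along which $f(g_i(x_m,y))\to f(g_i(x_0,y))$ for all $i$.

If $f$ is Baire, its restriction to some comeagre set is continuous. The maps $g_i(x_m,\cdot)$, $m\ge0$, are continuous and open on $Y$, so they all send quasi every $y$ into that set.

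If $f$ is measurable, these maps carry Lebesgue measure on $Y$ to measures with uniformly bounded densities. Luzin's theorem then gives convergence in measure on $Y$, and so almost everywhere along a subsequence. $\square$

\bigskip

The difficult step is from continuity to a quantitative modulus. J\'arai carried it out for equations linear in the unknown, and for general $h$ under a \textit{compactness condition}: the $y$ in $(RC)$ can be chosen so that all the $g_i(x,y)$ lie in one compact set, independent of $x$ ([Jar3], [Jar4]). He also showed how to improve a H\"older exponent once one is available [Jar2].

Such arguments bound the oscillation of $f$ near $x$ by its oscillation near the points $g_i(x,y)$, and compactness makes the resulting inequalities into a closed system. For an equation such as
\[
f(x)=h\bigl(x,y,f(x+y),f(x+y^2)\bigr)\qquad(x>0,\ y>1)
\]
the arguments escape to infinity on iteration, and the system does not close. Our main result covers such equations.

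\bigskip

\noindent\textbf{Theorem 1.} \textit{Assume $(RC)$. Every Baire/measurable solution of $(FE)$ is smooth in each of the following cases:}

\noindent(i) $n\le2$;

\noindent(ii) \textit{$n$ is arbitrary, and for a dense set of $x$ the $y$ in $(RC)$ can be chosen so that $(g_1,\dots,g_n):D\to\R^{nr}$ is a submersion at $(x,y)$.}

\bigskip

In (i), nothing is assumed about $r,s,t$, or about the relative position of $g_1$ and $g_2$. We do not settle the problem for $n\ge3$ outside (ii), nor its real-analytic version.

Theorem 1 rests on Theorem 2 (\S\,3). There the unknown functions on the right of the equation are arbitrary continuous functions, unrelated to $f$, and yet $f$ must be smooth on some open set. The idea is that the relevant parts of these functions can be read off from $f$ itself, along finitely many slices through a generic finite grid. This yields a closed system. The remaining parts influence $h$ only through flat terms, which are removed by a chaining argument of Morse--Sard type [Mor]. We finish by averaging, as in Bochner and Montgomery [BocM] and J\'arai [Jar2,3], and by an iteration in the manner of Campanato [Cam].

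The tools are in \S\,2, Theorem 1 is proved in \S\,4, and \S\,5 contains complements.

\bigskip

\textbf{2. Free functions, chains and averages.}

We use the maximum norm, so that the closed ball $B(a,\delta)$ is a cube.

\bigskip

\noindent\textbf{Definition 1.} A continuous map $F$ from an open set $U$ into a Euclidean space is \textit{free} if the following holds for every $u_0\in U$. Whenever $G(u,v)$ is smooth near $(u_0,F(u_0))$ and $G(u,F(u))=0$ for all $u$ near $u_0$, all first derivatives of $G$ vanish at $(u_0,F(u_0))$.

\bigskip

On iterating, the derivatives of $G$ of all orders then vanish along that part of the graph. The map into $\R^0$ is free.

\bigskip

\noindent\textbf{Lemma 1.} (i) \textit{For $F$ continuous on $U$, there is a ball in $U$ on which $F(u)=\Phi(u,F'(u))$, with $F'$ free and $\Phi$ smooth near the graph of $F'$.}

\noindent(ii) \textit{If $F_i$ is free on $U_i$ for each $i$, then $(u_i)_i\mapsto(F_i(u_i))_i$ is free on $\prod_iU_i$.}

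\bigskip

\noindent\textbf{Proof.} (i) Among all representations $F=\Phi(\cdot,F')$ on open balls in $U$, with $F'$ continuous and $\Phi$ smooth, choose one in which $F'$ has the fewest components. Let $G$ vanish on the graph of $F'$ near $u_0$. Then $\partial_vG$ vanishes there too: otherwise the implicit function theorem would eliminate a component of $F'$ on a smaller ball.

Suppose that $\partial_\xi G\ne0$ at $(u_0,F'(u_0))$, where $u=(\xi,u')$ with $\xi\in\R$. Locally the zero set of $G$ is $\{\xi=\psi(u',v)\}$, with $\psi$ smooth and $\partial_v\psi=0$ at points of the graph. Fix $u'=u_0'$. Every $\xi$ in an interval equals $\psi(u',F'(\xi,u'))$, and so is a critical value of $\psi(u',\cdot)$. This contradicts the Morse--Sard theorem [Mor], by which the critical values of a smooth real function form a null set.

(ii) Freeze all variables other than $(u_i,v_i)$, and use the freeness of $F_i$. $\square$

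\bigskip

\noindent\textbf{Lemma 2 (Chain Lemma).} \textit{Let $H(p,w)$ be smooth near a product $P\times W$ of closed cubes, and let $\partial_wH$ vanish to infinite order on $\Gamma\subseteq P\times W$. For each $L$ there is $C_L$ with the following property. If $K\subseteq\Gamma$ is connected and its projection to $P$ has diameter at most $\varepsilon\in(0,1]$, then}
\[
|H(p,w)-H(p,w^*)|\le C_L\varepsilon^L\qquad((p,w),(p^*,w^*)\in K).
\]

\noindent\textbf{Proof.} Let $d=\dim W$, and cover $W$ by $O(\varepsilon^{-d})$ closed cubes of side $\varepsilon$. The projection of $K$ to $W$ is connected. So it contains points $w^*=w_0,w_1,\dots,w_M=w$ with $M=O(\varepsilon^{-d})$, any two consecutive ones lying in a common cube.

The segment $\{p\}\times[w_j,w_{j+1}]$ lies within distance $\varepsilon$ of $\Gamma$. By Taylor's theorem, $\partial_wH=O(\varepsilon^{L+d})$ on it. Now add the increments. $\square$

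\bigskip

Note that no bound is needed on the oscillation of $w$ over $K$.

\bigskip

\noindent\textbf{Lemma 3 (Averaging Lemma).} \textit{Let $g,\pi_1,\dots,\pi_n$ be smooth near $z$, with each $(g,\pi_i)$ a submersion at $z$. There is $c>0$ such that, for all $u^*$ near $z$ and all small $\delta$, there is a linear contraction}
\[
M:C(B(u^*,\delta))\to C(B(g(u^*),c\delta))
\]
\textit{with the following properties, the constants being independent of $u^*$ and $\delta$:}

\noindent(a) \textit{$M(\phi\circ g)=\phi$ for continuous $\phi$;}

\noindent(b) \textit{$\|M\Psi\|_{C^m}\le C_m\|\Psi\|_{C^m}$ for smooth $\Psi$;}

\noindent(c) \textit{for continuous $\psi$, $M(\psi\circ\pi_i)$ is smooth, and its derivatives of order $m$ are bounded by $C_m\delta^{-m}\|\psi\circ\pi_i\|_\infty$.}

\bigskip

\noindent\textbf{Proof.} Take coordinates $u=u(x,y)$ near $z$ with $x=g(u)$ and $y\in\R^q$, and let $u^*=u(x^*,y^*)$. For $\chi$ a smooth probability density supported in $B(0,1)$, put
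\[
M\Psi(x):=(c\delta)^{-q}\int\Psi(u(x,y))\,\chi\bigl((y-y^*)/(c\delta)\bigr)\,\mathrm{d}y,
\]
with $c$ so small that only points of $B(u^*,\delta)$ occur. Then (a) and (b) are immediate.

For (c), complete $(g,\pi_i)$ to coordinates $(x,a,b)$ near $z$, and change variables from $y$ to $(a,b)$. This gives $\int\psi(a)K(x,a,b)\,\mathrm{d}a\,\mathrm{d}b$. The kernel is smooth, its $x$-derivatives of order $m$ are $O(\delta^{-q-m})$, and its support in $(a,b)$ has volume $O(\delta^q)$. $\square$

\bigskip

We also use the following criterion [Cam].

\bigskip

\noindent\textbf{Theorem C (Campanato).} \textit{Let $f$ be continuous on an open set and let $m\ge1$. Suppose that on every sufficiently small ball in that set, of radius $\delta$ say, $f$ is uniformly within $C\delta^{m-1/2}$ of a polynomial of degree less than $m$, with $C$ fixed. Then $f$ is of class $C^{m-1}$.}

\bigskip

\textbf{3. Smoothness on an open set.}

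Below, a \textit{box} is a product $U=U_0\times U_1\times\dots\times U_n$ of open balls, with points $u=(u_0,\dots,u_n)$. The block $u_0$ is a parameter and may be absent.

\bigskip

\noindent\textbf{Theorem 2.} \textit{Let $g:U\to\R^r$ be smooth, with $u\mapsto(g(u),u_i)$ a submersion for $i=1,\dots,n$. Let $F_i$ be continuous on $U_i$, with values in Euclidean spaces, and put $F(u):=(F_1(u_1),\dots,F_n(u_n))$. Suppose that}
\begin{equation}
f(g(u))=h(u,F(u))\qquad(u\in U), \tag{$A$}
\end{equation}
\textit{with $h$ smooth near the graph of $F$. Then $f$ is smooth on a dense open subset of $g(U)$.}

\bigskip

\noindent\textbf{Proof.} As $g$ is a submersion, $f$ is continuous. The hypotheses pass to sub-boxes, and finite intersections of dense open sets are dense and open. So it suffices to take $f$ real-valued and to find one non-empty open set on which it is smooth. By Lemma 1, after shrinking $U$ and changing $h$, we may assume that $F$ is free. Write $v_i$ for the variable of $h$ occupied by $F_i$, and
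\[
\ell_i(u):=\partial_{v_i}h(u,F(u))\qquad(i=1,\dots,n).
\]
These covectors depend continuously on $u$.

\medskip

\noindent\textit{Step 1: a generic grid.} For a sub-box $U'$ and $a\in U_i'$, put
\[
S_i(a;U'):=\operatorname{span}\{\ell_i(u):u\in U',\ u_i=a\},\qquad d_i(U'):=\max_a\dim S_i(a;U').
\]
The integers $d_i(U')$ cannot increase as $U'$ shrinks. So we may assume that they have the same values $d_i$ for all sub-boxes of $U$. Then, for each sub-box $U'$, the set of $a\in U_i'$ with $\dim S_i(a;U')=d_i$ is open, by continuity. It is also dense, as one sees by shrinking $U_i'$. For such $a$ we have $S_i(a;U')=S_i(a;U)$.

Fix $N\ge\max(1,d_1,\dots,d_n)$. For $z\in U$ and $a\in U_i$, let $z[a]_i$ denote $z$ with its $i$th block replaced by $a$. We claim that there are $z^1,\dots,z^N\in U$ with
\begin{equation}
\dim\operatorname{span}\{\ell_i(z^l[z_i^k]_i):1\le l\le N\}=d_i\qquad(1\le i\le n,\ 1\le k\le N). \tag{1}
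\end{equation}
For fixed $(i,k)$ this is an open condition on $U^N$, so it is enough to show that it is dense. Given sub-boxes $U^1,\dots,U^N$, choose $a\in U_i^k$ such that, for every $l$, the covectors $\ell_i(z[a]_i)$ with $z\in U^l$ span a space of dimension $d_i$. This is possible by the preceding paragraph, and each of these spaces equals $S_i(a;U)$. Put $z_i^k=a$. For $l=1,2,\dots$ in turn, choose the blocks of $z^l\in U^l$ other than the $i$th so as to enlarge the span in (1), until its dimension is $d_i$. This proves the claim.

Let $\mathcal{Z}$ be the finite grid of points $z$ with $z_i\in\{z_i^1,\dots,z_i^N\}$ for $i=0,\dots,n$. Define the \textit{slices}
\begin{equation}
E_i^l(a):=f(g(z^l[a]_i))\qquad(a\in U_i,\ 1\le i\le n,\ 1\le l\le N). \tag{2}
\end{equation}
By $(A)$, $E_i^l(a)=H_i^l(a,F_i(a))$. Here the smooth function $H_i^l(u_i,v_i)$ is $h$ with all its other variables frozen at $(z^l,F(z^l))$. In particular,
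\[
\partial_{v_i}H_i^l(a,F_i(a))=\ell_i(z^l[a]_i)\in S_i(a;U).
\]

\noindent\textit{Step 2: only the slices matter.} Fix $z\in\mathcal{Z}$. For each $i$, use (1) to select $d_i$ of the functions $H_i^l$ whose $v_i$-derivatives are independent at $(z_i,F_i(z_i))$, and call their tuple $e_i$. Complete $(u_i,e_i)$ to local coordinates $(u_i,e_i,w_i)$ in $(u_i,v_i)$-space. Near $(z,F(z))$ we may then write $h=h_z(u,e,w)$. The graph of $F$ becomes $\{(u,E(u),w(u))\}$, where $E=(E_1(u_1),\dots,E_n(u_n))$, the components of $E_i$ are slices $E_i^l$, and $w(u)$ is continuous.

For $u_i$ near $z_i$, the selected covectors remain independent. They lie in $S_i(u_i;U)$, which has dimension at most $d_i$, and so they span it. Thus $\ell_i(u)$ is a combination of them; that is, $\partial_{w_i}h_z=0$ on the graph. Freeness is unaffected by this change of coordinates, so $\partial_wh_z$ vanishes on the graph to infinite order.

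Now fix $\rho>0$ so small that, for every $z\in\mathcal{Z}$, the following hold. The graph over $B(z,2\rho)$ lies in the interior of a product of closed cubes near which $h_z$ is smooth, and $\partial_wh_z$ vanishes on it to infinite order. Also, Lemma 3 applies with $\pi_i(u)=u_i$ to all $u^*\in B(z,\rho)$. This $\rho$ will not depend on $m$ below.

For $m\ge1$ and $\delta\le\rho$, put
\[
\omega_m(\delta):=\max_{i,k,l}\ \sup_{a\in B(z_i^k,\rho)}\ \inf_{\deg p<m}\ \sup_{B(a,\delta)}|E_i^l-p|,
\]
with $p$ ranging over polynomials. Then $\omega_m$ is non-decreasing, $\omega_m\le\omega_1$, and $\omega_1(\delta)\to0$ as $\delta\to0$. Write $\varepsilon(\delta):=\delta+\omega_1(\delta)$.

Let $z\in\mathcal{Z}$ and $u^*\in B(z,\rho)$. The graph over $B(u^*,\delta)$ is connected, and its projection to the $(u,e)$-variables has diameter at most $2\varepsilon(\delta)$. So, for small $\delta$ and every $L$, the Chain Lemma gives
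\begin{equation}
f(g(u))=h_z(u,E(u),w(u^*))+O_L(\varepsilon(\delta)^L)\qquad(u\in B(u^*,\delta)). \tag{3}
\end{equation}
All constants from here on are uniform in $z$ and $u^*$, but may depend on $m$.

\medskip

\noindent\textit{Step 3: a closed inequality.} Fix $m$. Let $p_i$ be a best uniform approximation to $E_i$ on $B(u_i^*,\delta)$, componentwise, by polynomials of degree less than $m$. Put
\[
\Psi(u):=h_z(u,p_1(u_1),\dots,p_n(u_n),w(u^*)),\qquad A_i:=\partial_{e_i}h_z(u^*,E(u^*),w(u^*)).
\]
On $B(u_i^*,\delta)$ we have $|E_i-p_i|\le\omega_m(\delta)$ and $|E_i-E_i(u_i^*)|\le2\omega_1(\delta)$. So (3) yields
\[
f\circ g=\Psi+\sum\nolimits_iA_i(E_i-p_i)+O(R),\qquad R:=\varepsilon(\delta)\omega_m(\delta)+C_L\varepsilon(\delta)^L,
\]
on $B(u^*,\delta)$. Let $\Lambda_m(\delta)$ be the supremum of the norms $\|\Psi\|_{C^m(B(u^*,\delta))}$ over all $z$ and $u^*$. Applying the operator $M$ of Lemma 3, we obtain a smooth function $G$ on $B(g(u^*),c\delta)$ with
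\begin{equation}
|f-G|\le CR,\qquad|D^jG|\le C\bigl(\Lambda_m(\delta)+\delta^{-j}\omega_m(\delta)\bigr)\quad(j\le m). \tag{4}
\end{equation}

We now return from $f$ to the slices. Given $a\in B(z_i^k,\rho)$ and $l$, take $u^*=z^l[a]_i$. This lies within $\rho$ of the grid point $z^l[z_i^k]_i$, so (4) applies to it. There is a fixed $\theta_0\in(0,1)$ such that, for $\theta\le\theta_0$, the smooth map $\gamma(b):=g(z^l[b]_i)$ sends $B(a,\theta\delta)$ into $B(g(u^*),c\delta)$. By (2), $E_i^l=f\circ\gamma$. Approximating $G\circ\gamma$ by its Taylor polynomial of degree $m-1$ at $a$, we get
\begin{equation}
\omega_m(\theta\delta)\le C\bigl(\theta^m+\varepsilon(\delta)\bigr)\omega_m(\delta)+C\delta^m\Lambda_m(\delta)+C_L\varepsilon(\delta)^L, \tag{5}
\end{equation}
with constants independent of $\theta$ and $\delta$.

\medskip

\noindent\textit{Step 4: iteration.} We show by induction on $m$ that, for every $\eta>0$,
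\begin{equation}
\Lambda_m(\delta)=O(\delta^{-\eta}),\qquad\omega_m(\delta)=O(\delta^{m-\eta}). \tag{6}
\end{equation}
We use the following elementary fact. Suppose that $\omega$ is non-decreasing, $0<\eta<1/2$, and for some fixed $\theta\in(0,1)$ and all small $\delta$
\[
\omega(\theta\delta)\le\theta^{m-\eta}\omega(\delta)+C\delta^{m-\eta}.
\]
Then $\omega(\theta^j\delta_0)=O((j+1)\theta^{j(m-\eta)})$, and so $\omega(\delta)=O(\delta^{m-2\eta})$.

For $m=1$ the $p_i$ are constants, so $\Lambda_1$ is bounded. With $L=2$, (5) reads
\[
\omega_1(\theta\delta)\le(C\theta+o(1))\,\omega_1(\delta)+C\delta.
\]
Choose $\theta$ with $C\theta<\theta^{1-\eta}$, and (6) follows.

Now let $m\ge2$, and assume (6) for smaller indices. Then $\omega_m\le\omega_{m-1}=O(\delta^{m-1-\eta})$. So best approximations of degree less than $m$ to a slice, on $B(a,\delta)$ and on $B(a,2\delta)$, differ by $O(\delta^{m-1-\eta})$ on the smaller ball. By scaling, their derivatives at $a$ of any order $j\le m-1$ differ by $O(\delta^{m-1-j-\eta})=O(\delta^{-\eta})$.

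Summing over dyadic radii, from $\delta$ up to a fixed radius, we find that all derivatives of the $p_i$ are $O(\delta^{-\eta})$. The chain rule gives $\Lambda_m(\delta)=O(\delta^{-m\eta})$. As $\eta$ is arbitrary, this is the first half of (6).

For the second half, take $L=2m$ in (5), and use $\varepsilon(\delta)=O(\delta^{1/2})$. This gives
\[
\omega_m(\theta\delta)\le(C\theta^m+o(1))\,\omega_m(\delta)+O(\delta^{m-\eta}),
\]
and we conclude as before.

Finally, insert (6) in (4), with $L=2m$, and replace $G$ by its Taylor polynomial. For every $u^*\in B(z,\rho)$, the function $f$ is within $O(\delta^{m-1/2})$ of a polynomial of degree less than $m$ on $B(g(u^*),c\delta)$. By Theorem C, $f$ is of class $C^{m-1}$ on the image under $g$ of the interior of $B(z,\rho)$. This set is open and does not depend on $m$. $\square$

\bigskip

\textbf{4. Smoothness everywhere.}

Throughout this section, $(RC)$ holds and $f$ is a continuous solution of $(FE)$. By Theorem J this is no restriction.

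\bigskip

\noindent\textbf{Proposition 1.} \textit{If $f$ is smooth on a dense open set $X_0\subseteq X$, then it is smooth on $X$.}

\bigskip

\noindent\textbf{Proof.} Given $x$, the maps $g_i(x,\cdot)$ are continuous and open on some ball. The preimages of $X_0$ under them are dense and open in that ball, and so have a common point $y$. With this $y$ fixed, the right side of $(FE)$ is smooth near $x$. $\square$

\bigskip

Two inner functions need not be independent. When they are not, we use the equation to reduce the number of variables on which $f$ can depend non-smoothly.

\bigskip

\noindent\textbf{Definition 2.} For $0\le k\le r$, let $X_k$ be the set of points near which
\[
f(x)=\Phi(x,F(\sigma(x))),
\]
for some smooth submersion $\sigma$ into $\R^j$ with $j\le k$, some continuous $F$ with values in a Euclidean space, and some smooth $\Phi$.

\bigskip

Each $X_k$ is open, $X_r=X$, and $X_0$ is the largest open set on which $f$ is smooth.

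\bigskip

\noindent\textbf{Proposition 2.} \textit{Let $n=2$ and $k\ge1$. If $X_k$ is dense in $X$, then so is $X_{k-1}$.}

\bigskip

\noindent\textbf{Proof.} Let $O\subseteq X$ be non-empty and open. There is a non-empty open set $W\subseteq D$, lying over $O$, on which both $\partial_yg_i$ have rank $r$. The $g_i$ are open on $W$, so the sets $g_i^{-1}(X_k)$ are dense and open there. After shrinking $W$, we may substitute the representations of Definition 2 into $(FE)$. This gives
\begin{equation}
f(x)=\tilde h\bigl(x,y,F_1(\pi_1(x,y)),F_2(\pi_2(x,y))\bigr)\qquad((x,y)\in W). \tag{7}
\end{equation}
Here $\tilde h$ is smooth, the $F_i$ are continuous, $\pi_i=\sigma_i\circ g_i$ maps into $\R^{j_i}$ with $j_i\le k$, and $\partial_y\pi_i$ is onto.

Suppose first that $(\pi_1,\pi_2)$ is a submersion at some point of $W$. Complete it there to local coordinates $(u_0,u_1,u_2)$ with $u_i=\pi_i$, and write $x=g(u)$. As $\partial_y\pi_i$ is onto, $(g,u_i)$ is a submersion for $i=1,2$. Theorem 2 applies to (7), and so $O$ meets $X_0\subseteq X_{k-1}$.

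Otherwise, at every point of $W$, the restriction of $\mathrm{d}\pi_2$ to $\ker\mathrm{d}\pi_1$ has rank less than $j_2$. By the implicit function theorem, there is a smooth $y(x)$, defined on a non-empty open subset of $O$, with $(x,y(x))\in W$ and $\pi_1(x,y(x))$ constant. The map $\varphi(x):=\pi_2(x,y(x))$ then has rank less than $k$ everywhere.

Near a point where this rank is largest, it is constant. So there $\varphi=\iota\circ\sigma$, with $\iota$ smooth and $\sigma$ a submersion into $\R^j$ for some $j<k$. Putting $y=y(x)$ in (7) expresses $f(x)$ as a smooth function of $x$ and $(F_2\circ\iota)(\sigma(x))$. So again $O$ meets $X_{k-1}$. $\square$

\bigskip

\noindent\textbf{Proof of Theorem 1.} (i) If $n=1$, repeat the inner function, so that $n=2$. Starting from $X_r=X$, Proposition 2 shows in $r$ steps that $X_0$ is dense. Now apply Proposition 1.

(ii) Near each $(x,y)$ as in the hypothesis, complete $(g_1,\dots,g_n)$ to coordinates $(u_0,\dots,u_n)$ with $u_i=g_i$, and write $x=g(u)$. By $(RC)$, each $(g,u_i)$ with $i\ge1$ is a submersion. So $(FE)$ takes the form $(A)$, and by Theorem 2 the point $x$ lies in the closure of $X_0$. Thus $X_0$ is dense, and Proposition 1 applies. $\square$

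\bigskip

\textbf{5. Complements.}

\noindent 5.1 \textit{Addition theorems.} Take $n=2$ in Theorem 2, and let $g$ be the multiplication of a Lie group, in charts. If
\[
f(uv)=H(u,v,F_1(u),F_2(v))
\]
on an open set of pairs $(u,v)$, with $H$ smooth and $F_1,F_2$ continuous and finite-dimensional, then $f$ is smooth on a dense open subset of the set of products $uv$. No such conclusion holds for $F_1$ or $F_2$, since $H$ may ignore some of their components.

\medskip

\noindent 5.2 \textit{No fixed order of differentiability suffices.} Theorem 2 becomes false if $h$ is only of class $C^k$, for any given finite $k$, even if one asks only that $f$ be differentiable at a single point.

To see this, let $f$ be nowhere differentiable and H\"older of exponent $1/2$ on $\R$. By Assouad's embedding theorem [Ass], there is a map $F$ of $[0,1]$ into some Euclidean space with $|F(u)-F(u')|$ comparable to $|u-u'|^{1/(2k+2)}$. On the compact set $F([0,1])^2$ define
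\[
h(F(u),F(v)):=f(u+v).
\]
Then $|h(a)-h(b)|\le C|a-b|^{k+1}$ on this set. By Whitney's extension theorem [Whi1], $h$ extends to a $C^k$ function, with derivatives of orders $1,\dots,k$ equal to zero on the set. So $(A)$ holds, with $g(u,v)=u+v$.

This is the phenomenon of Whitney's function that is non-constant on a connected set of critical points [Whi2]. The Chain Lemma rules it out when $h$ is smooth.

\medskip

\noindent 5.3 \textit{Open question.} Independence of the blocks $u_i$ enters through the slices (2), where one block moves while all the others are held fixed. For three inner functions of two real variables there are no such slices. The smooth form of J\'arai's problem for that configuration, with vector-valued $f$, is the first case not reached by the method above.

\bigskip

\noindent\textbf{References}

\noindent[Acz] J. Acz\'el, The state of the second part of Hilbert's fifth problem. \textsl{Bull. Amer. Math. Soc.} \textbf{20} (1989), 153--163.

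\noindent[Ass] P. Assouad, Plongements lipschitziens dans $\R^n$. \textsl{Bull. Soc. Math. France} \textbf{111} (1983), 429--448.

\noindent[BocM] S. Bochner and D. Montgomery, Groups of differentiable and real or complex analytic transformations. \textsl{Ann. of Math.} (2) \textbf{46} (1945), 685--694.

\noindent[Cam] S. Campanato, Propriet\`a di una famiglia di spazi funzionali. \textsl{Ann. Scuola Norm. Sup. Pisa} (3) \textbf{18} (1964), 137--160.

\noindent[Jar1] A. J\'arai, On regular solutions of functional equations. \textsl{Aequationes Math.} \textbf{30} (1986), 21--54.

\noindent[Jar2] A. J\'arai, On H\"older continuous solutions of functional equations. \textsl{Publ. Math. Debrecen} \textbf{43} (1993), 359--365.

\noindent[Jar3] A. J\'arai, On continuous solutions of functional equations. \textsl{Publ. Math. Debrecen} \textbf{44} (1994), 115--122.

\noindent[Jar4] A. J\'arai, \textsl{Regularity properties of functional equations in several variables}. Springer, 2005.

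\noindent[Mor] A. P. Morse, The behavior of a function on its critical set. \textsl{Ann. of Math.} (2) \textbf{40} (1939), 62--70.

\noindent[Whi1] H. Whitney, Analytic extensions of differentiable functions defined in closed sets. \textsl{Trans. Amer. Math. Soc.} \textbf{36} (1934), 63--89.

\noindent[Whi2] H. Whitney, A function not constant on a connected set of critical points. \textsl{Duke Math. J.} \textbf{1} (1935), 514--517.

\end{document}
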